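\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ev}{ev}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CV}{{\mathcal V}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title{A no-gap theorem for bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every nonsimple brick of finite length, over any ring,
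is an extension of two bricks.
Hence two consecutive lengths of bricks differ by a factor of at most
two, and this factor is best possible for finite dimensional algebras.
If an algebra over an algebraically closed field has infinitely many
bricks of some length $d$, then consecutive lengths of bricks differ
by at most $d$.
\end{abstract}

\section{Introduction and the main results}

In this paper $A$ is an associative ring with identity, and all
modules are left $A$-modules of finite length.
We write $\ell(M)$ for the length of a module $M$.
The letter $k$ stands for an algebraically closed field of arbitrary
characteristic, and an algebra is always a finite dimensional
$k$-algebra.
A module is called a brick if its endomorphism ring is a division
ring.
Modules are counted up to isomorphism.

The lengths of the indecomposable modules over an algebra form an
interval.
This is the no-gap theorem of Bongartz \cite{Bgap}, which was refined
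by Ringel \cite{Rgap}.
It implies that an algebra is representation-finite as soon as one
positive integer is not the length of an indecomposable module.

The corresponding questions for bricks belong to $\tau$-tilting
theory, because an algebra has finitely many bricks if and only if it
is $\tau$-tilting finite \cite{DIJ}.
Schroll and Treffinger \cite{ST}, and Mousavand and Paquette
\cite{MPmin}, proved that an algebra with infinitely many bricks has
bricks of arbitrarily large length.
However, these lengths need not form an interval.
For instance, the path algebra of the four subspace quiver has
infinitely many bricks, but none of length $3j$ with $j\geq 3$.
Indeed, the indecomposable modules of these lengths are regular, and
their quasi-lengths exceed the ranks of their tubes.
Thus the no-gap problem for bricks is to determine how large the gaps
can be.
We know of no earlier bound which is independent of the algebra.
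Our solution rests on the following decomposition.

\begin{thm} \label{split}
Let $B$ be a nonsimple brick over a ring $A$.
Then there is an exact sequence
$$
0\to U\to B\to V\to 0
$$
in which $U$ and $V$ are nonisomorphic bricks.
Moreover, it can be chosen so that every nonzero homomorphism $U\to B$
is injective and every nonzero homomorphism $B\to V$ is surjective.
\end{thm}

There are three related statements.
A nonsimple indecomposable module is an extension of two indecomposable
modules, since the factor by a Gabriel-Roiter submodule is
indecomposable (see \cite{RGR}).
By Schofield induction, a nonsimple exceptional representation of an
acyclic quiver is an extension of direct powers of two exceptional
representations (see \cite{Rtree}).
Finally, if $B$ is stable in the sense of King \cite{King}, then a
familiar argument splits $B$ into two bricks, along a proper nonzero
submodule of weight closest to zero.
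Theorem~\ref{split} needs no assumption on the ring, and it applies
also to bricks which are not stable for any weight.

We denote by $F_1=F_2=1$, $F_3=2$, $F_4=3,\ldots$ the Fibonacci numbers.
Our main result is the following.

\begin{thm} \label{main}
Let $A$ be a ring and let $m$ and $r$ be positive integers.
\begin{enumerate}
\item[(1)] If there is no brick $B$ with $m<\ell(B)\leq 2m$, then every
 brick has length at most $m$.
\item[(2)] If a brick $B$ has at most $r$ bricks among its
 subquotients, then $\ell(B)\leq F_r$.
\end{enumerate}
\end{thm}

Neither the factor $2$ nor the bound $F_r$ can be lowered, even for
algebras with two simple modules.
We deduce this from the description of the $g$-fans of rank two by
Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM}.

\begin{thm} \label{sharp}
Let $m,r\geq 2$.
\begin{enumerate}
\item[(1)] There is an algebra with two simple modules whose bricks
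 have exactly the lengths $1,2,\ldots,m$ and $2m-1$.
\item[(2)] There is an algebra with two simple modules which has
 exactly $r$ bricks, of lengths $F_1,\ldots,F_r$.
\end{enumerate}
\end{thm}

For $m\geq 2$ this leaves one value undecided: we do not know whether
$2m$ can be replaced by $2m-1$ in Theorem~\ref{main}(1).

The gaps are much smaller once the bricks occur in an infinite family.

\begin{thm} \label{family}
Let $A$ be an algebra having infinitely many bricks of some length, and
let $d$ be the least such length.
Then there are an integer $u$ with $0<u<d$ and a chain of bricks
$$
M_0\subset M_1\subset M_2\subset\cdots
$$
such that $\ell(M_r)=u+rd$ for all $r\geq 0$.
In particular, any $d$ consecutive positive integers include the
length of a brick.
\end{thm}

Combining Theorems~\ref{main} and \ref{family} we get a counterpart of
the finiteness criterion of Bongartz.

\begin{cor} \label{criterion}
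An algebra is $\tau$-tilting finite if and only if there is a positive
integer $m$ such that none of the numbers $m+1,\ldots,2m$ is the length
of a brick.
\end{cor}

The second brick-Brauer-Thrall conjecture (see \cite{Mou} and
\cite{STV}) predicts that every $\tau$-tilting infinite algebra
satisfies the assumption of Theorem~\ref{family}; we refer to
\cite{MPE} for recent progress.
We do not prove this conjecture, and none of our results depends on it.

Theorems~\ref{split} and \ref{main} are proved in
Section~\ref{monoform}.
In Section~\ref{families} we study bricks in algebraic families.
This is applied in Section~\ref{pencils} to prove Theorem~\ref{family}
and Corollary~\ref{criterion}.
Section~\ref{ranktwo} contains the proof of Theorem~\ref{sharp}.
Our general reference for representations of algebras is \cite{ARS}.

\section{Monoform submodules}
\label{monoform}

In this section $A$ is an arbitrary ring and $B$ is a brick.
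We shall use the assumption on $B$ only in the following form.

\begin{lem} \label{noimage}
Let $X$ be a factor module of $B$ with $\ell(X)<\ell(B)$.
Then $\Hom_A(X,B)=0$.
\end{lem}

\begin{proof}
A nonzero homomorphism $X\to B$, composed with the projection $B\to X$,
would be a nonzero endomorphism of $B$ which is not injective.
\end{proof}

We call a module $U$ \emph{$B$-monoform} if $\Hom_A(U,B)\neq 0$ and
every nonzero homomorphism $U\to B$ is injective.
This is a relative version of the classical notion of a monoform
module.
The same condition on homomorphisms appears in Enomoto's definition of
monobricks \cite{Eno}.
Every simple submodule of $B$ is $B$-monoform.

\begin{lem} \label{basicmono}
\begin{enumerate}
\item[(1)] Every $B$-monoform module is a brick.
\item[(2)] Let $X$ be a module with $\Hom_A(X,B)\neq 0$.
 Then there is a homomorphism $X\to B$ whose image is $B$-monoform.
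\end{enumerate}
\end{lem}

\begin{proof}
\textit{(1)}.
Let $U$ be $B$-monoform and let $f:U\to B$ be a monomorphism.
If $h$ is a nonzero endomorphism of $U$, then $fh$ is nonzero and
therefore injective.
Hence $h$ is injective, and so it is bijective.

\textit{(2)}.
We choose a nonzero homomorphism $p:X\to B$ whose image has minimal
length.
Let $h:\im p\to B$ be a nonzero homomorphism.
Then $hp\neq 0$, so $\ell(\im hp)\geq\ell(\im p)$.
This means that $h$ is injective.
\end{proof}

The next result is modelled on the proof that Gabriel-Roiter factors
are indecomposable (see \cite{RGR}).
The role of the Gabriel-Roiter measure is played here by the length of
a monoform submodule.

\begin{prop} \label{cokernel}
Assume that $B$ is not simple.
Let $U$ have maximal length among the $B$-monoform modules of length
less than $\ell(B)$.
Let $f:U\to B$ be any nonzero homomorphism and $V=\Coker f$.
Then every nonzero homomorphism $B\to V$ is surjective, and $V$ is a
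brick.
\end{prop}

\begin{proof}
Since $f$ is injective, we may identify $U$ with its image, so that
$V=B/U\neq 0$.
Suppose that some nonzero homomorphism $B\to V$ is not surjective.
Its image has the form $X/U$ for a submodule $X$ with
$U\subsetneq X\subsetneq B$.
Since $X/U$ is a proper factor module of $B$, Lemma~\ref{noimage} gives
\begin{equation} \label{vanish}
\Hom_A(X/U,B)=0.
\end{equation}
By Lemma~\ref{basicmono}, there is a homomorphism $p:X\to B$ whose
image $U'$ is $B$-monoform.
In particular $p\neq 0$.
It follows from \eqref{vanish} that $p$ does not vanish on $U$.
Hence the restriction of $p$ to $U$ is injective, and
$$
\ell(U)\leq\ell(U')\leq\ell(X)<\ell(B).
$$
By the choice of $U$ we get $\ell(U)=\ell(U')$.
Thus $p$ maps $U$ isomorphically onto $U'$, and consequently
$X=U\oplus\Ker p$.
Then the nonzero module $X/U\simeq\Ker p$ embeds into $B$, which
contradicts \eqref{vanish}.
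This proves the first claim.

Let $h$ be a nonzero endomorphism of $V$.
Its composition with the projection $B\to V$ is nonzero, hence
surjective.
Therefore $h$ is surjective, and so it is bijective.
\end{proof}

\noindent
\textit{Proof of Theorem~\ref{split}.}
A module $U$ as in Proposition~\ref{cokernel} exists, because the
simple submodules of $B$ are $B$-monoform and shorter than $B$.
We choose a nonzero homomorphism $f:U\to B$ and set $V=\Coker f$.
The modules $U$ and $V$ are bricks and have the required properties
with respect to $B$, by Lemma~\ref{basicmono} and
Proposition~\ref{cokernel}.
Finally $\Hom_A(V,B)=0$, by Lemma~\ref{noimage}, whereas
$\Hom_A(U,B)\neq 0$.
Hence $U\not\simeq V$.
\qed
\bigskip

\noindent
\textit{Proof of Theorem~\ref{main}.}
\textit{(1)}.
Suppose that there are bricks of length greater than $m$, and let $B$
be a shortest one.
Then $B$ is not simple, so it is an extension of two bricks $U$ and
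$V$, by Theorem~\ref{split}.
Both are shorter than $B$ and hence have length at most $m$.
Thus $m<\ell(B)\leq 2m$, contrary to the assumption.

\textit{(2)}.
Let $B_1,\ldots,B_s$ be the bricks which are subquotients of $B$,
numbered so that $\ell(B_1)\leq\cdots\leq\ell(B_s)$.
Then $s\leq r$ and $B_s\simeq B$.
We show by induction on $j$ that $\ell(B_j)\leq F_j$.
This is clear if $B_j$ is simple.
Otherwise Theorem~\ref{split} gives indices $a<b<j$ such that
$\ell(B_j)=\ell(B_a)+\ell(B_b)$.
Consequently
$$
\ell(B_j)\leq F_a+F_b\leq F_{j-2}+F_{j-1}=F_j.
$$
In particular $\ell(B)\leq F_s\leq F_r$.
\qed
\bigskip

The above proofs use only kernels, images and lengths.
Hence Theorems~\ref{split} and \ref{main} hold in any abelian category
whose objects have finite length.

\section{Bricks in algebraic families}
\label{families}

From now on $A$ is an algebra.
We set $[X,Y]=\dim_k\Hom_A(X,Y)$ for any modules $X$ and $Y$.
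Since $k$ is algebraically closed, $X$ is a brick if and only if
$[X,X]=1$.

By a family of modules over a variety $T$ we mean a vector bundle $\CM$
on $T$ together with a $k$-algebra homomorphism $A\to\End(\CM)$.
Its fibres $\CM_t$, $t\in T$, are modules.
Any module $X$ gives the constant family $X\otimes\CO_T$.

Let $\CM$ and $\CN$ be families over $T$ and let $a_1,\ldots,a_q$ be a
basis of $A$.
We have a homomorphism of vector bundles
\begin{equation} \label{homcomplex}
\CM^*\otimes\CN\to(\CM^*\otimes\CN)^q,\qquad
h\mapsto(a_ih-ha_i)_{1\leq i\leq q},
\end{equation}
whose kernel in the fibre over $t$ is $\Hom_A(\CM_t,\CN_t)$.
Therefore the function $t\mapsto[\CM_t,\CN_t]$ is upper semicontinuous.
If this function is constant on an open subset of $T$, then
\eqref{homcomplex} has constant rank there, and the spaces
$\Hom_A(\CM_t,\CN_t)$ are the fibres of a subbundle of
$\CM^*\otimes\CN$.

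The following lemma is standard, and we include its short proof.

\begin{lem} \label{dichotomy}
Let $\CM$ be a family over an irreducible curve $T$ such that all its
fibres are bricks.
Then one of the following cases holds.
\begin{enumerate}
\item[(1)] All fibres are isomorphic to one module $X$, and
 $\CM\simeq X\otimes\CL$ as families, for some line bundle $\CL$ on $T$.
\item[(2)] For any $s\in T$ we have $[\CM_s,\CM_t]=0$ for all but
 finitely many $t\in T$.
\end{enumerate}
In case \textit{(2)} the fibres belong to infinitely many isomorphism
classes.
\end{lem}

\begin{proof}
Assume that \textit{(2)} fails for a point $s$, and let $X=\CM_s$.
Then the closed set of all $t$ with $[X,\CM_t]\geq 1$ is infinite, so
it equals $T$.
Since $[X,\CM_s]=1$, we have $[X,\CM_t]=1$ on a neighbourhood of $s$.
Thus the spaces $\Hom_A(X,\CM_t)$ form a line bundle near $s$, and
$1_X$ extends to a local section of this bundle.
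The values of this section are isomorphisms on a smaller neighbourhood
of $s$.
Hence $\CM_t\simeq X$ for all $t$ in a dense open subset of $T$.

Let $t\in T$ be arbitrary and $n=\dim_kX$.
A trivialization of $\CM$ near $t$ gives a morphism to the variety of
$A$-module structures on $k^n$.
We conclude that the $\GL(n)$-orbit of $\CM_t$ lies in the closure of
the orbit of $X$.
The orbit of an $n$-dimensional module $Y$ has dimension $n^2-[Y,Y]$,
so both orbits have dimension $n^2-1$.
The boundary of an orbit consists of orbits of smaller dimension.
Therefore $\CM_t\simeq X$.

Now the spaces $\Hom_A(X,\CM_t)$ form a line bundle $\CL$ on the whole
of $T$.
The evaluation map $X\otimes\CL\to\CM$ commutes with the action of $A$
and is bijective on every fibre.
Hence \textit{(1)} holds.

In case \textit{(2)} each isomorphism class occurs for finitely many
points only, which gives the last claim.
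\end{proof}

We now use the fact that Proposition~\ref{cokernel} applies to every
nonzero homomorphism $U\to B$.

\begin{prop} \label{unique}
Let $B$ be a nonsimple brick and let $U$ be as in
Proposition~\ref{cokernel}.
Assume that there are only finitely many bricks of length
$\ell(B)-\ell(U)$.
Then $[U,B]=1$.
\end{prop}

\begin{proof}
Suppose that $f_0,f_1\in\Hom_A(U,B)$ are linearly independent.
The homomorphism $x_0f_0+x_1f_1$ is injective for every point
$(x_0:x_1)$ of $\BP^1$, as $U$ is $B$-monoform.
Thus we get an exact sequence of families over $\BP^1$
\begin{equation} \label{pencilseq}
0\to U\otimes\CO(-1)\xrightarrow{x_0f_0+x_1f_1}B\otimes\CO\to\CV\to 0.
\end{equation}
By Proposition~\ref{cokernel}, all fibres of $\CV$ are bricks of length
$\ell(B)-\ell(U)$.
Our assumption excludes case \textit{(2)} of Lemma~\ref{dichotomy}.
Hence $\CV\simeq V\otimes\CL$ for a brick $V$ of this length and a line
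bundle $\CL$.

We have $H^0(\BP^1,\CO(-1))=H^1(\BP^1,\CO(-1))=0$.
Taking global sections in \eqref{pencilseq} we obtain isomorphisms of
modules
$$
B\simeq H^0(\BP^1,\CV)\simeq V\otimes_kH^0(\BP^1,\CL).
$$
So $B$ is a direct sum of copies of the shorter module $V$.
This is impossible, since $B$ is indecomposable.
\end{proof}

\section{Pencils of extensions}
\label{pencils}

In this section $A$ and $d$ are as in Theorem~\ref{family}.
Observe that $d\geq 2$, as there are only finitely many simple modules.

Let $U$ and $V$ be modules, and write $U(a)$ and $V(a)$ for the action
of an element $a\in A$.
We denote by $\BZ^1_A(V,U)$ the vector space of all $k$-linear maps
$Z:A\to\Hom_k(V,U)$ for which the matrices
$$
\begin{pmatrix}U(a)&Z(a)\\ 0&V(a)\end{pmatrix},\qquad a\in A,
$$
define a module structure on $U\oplus V$.
We call this module $E_Z$.
The modules $E_Z$ form a family over $\BZ^1_A(V,U)$, and the middle
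term of any exact sequence $0\to U\to E\to V\to 0$ is isomorphic to one
of them.

\begin{prop} \label{line}
There are bricks $U$ and $V$ with $\ell(U)+\ell(V)=d$, elements
$Z_0,Z_1\in\BZ^1_A(V,U)$ and a cofinite subset $T\subseteq k$ such that
the modules $B_t=E_{Z_0+tZ_1}$ have the following properties:
\begin{enumerate}
\item[(1)] $[B_t,B_t]=1$ and $[U,B_t]=1$ for any $t\in T$;
\item[(2)] for any $s\in T$ we have $[B_s,B_t]=0$ for all but finitely
 many $t\in T$.
\end{enumerate}
\end{prop}

\begin{proof}
By the choice of $d$, there are only finitely many bricks of length
less than $d$.
Hence, by Propositions~\ref{cokernel} and \ref{unique}, every brick $B$
of length $d$ lies in an exact sequence $0\to U\to B\to V\to 0$ with
bricks $U$ and $V$ such that $[U,B]=1$.
Only finitely many pairs $(U,V)$ occur, while there are infinitely many
bricks $B$.
So two nonisomorphic bricks $B'$ and $B''$ give the same pair $(U,V)$.
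We choose $Z_0$ and $Z_1$ such that $B'\simeq E_{Z_0}$ and
$B''\simeq E_{Z_0+Z_1}$.

Let $T$ be the set of all $t\in k$ satisfying the equalities in
\textit{(1)}.
Both dimensions are at least one for every $t$, so $T$ is open, by
upper semicontinuity.
It contains $0$ and $1$, and in particular it is cofinite.
Since $B_0\not\simeq B_1$, property \textit{(2)} follows from
Lemma~\ref{dichotomy}.
\end{proof}

The bricks $M_r$ will be obtained from this pencil in the way the
preprojective Kronecker modules are obtained from spaces of
polynomials.
Note that we do not assume $\Hom_A(U,V)=0$.
The equality $[U,B_t]=1$ takes the place of this condition.
\bigskip

\noindent
\textit{Proof of Theorem~\ref{family}.}
We keep the notation of Proposition~\ref{line} and set $u=\ell(U)$.
Let $A$ act $k[x]$-linearly on $(U\oplus V)\otimes_kk[x]$ by the
matrices
$$
\begin{pmatrix}U(a)&Z_0(a)+xZ_1(a)\\ 0&V(a)\end{pmatrix},\qquad a\in A.
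$$
Let $P_r\subset k[x]$ be the space of polynomials of degree at most
$r$, where $P_{-1}=0$.
Then the subspaces
$$
M_r=(U\otimes_kP_r)\oplus(V\otimes_kP_{r-1}),\qquad r\geq 0,
$$
are $A$-submodules and form an ascending chain.
The module $M_r$ is an extension of $V^r$ by $U^{r+1}$, so
$\ell(M_r)=u+rd$.
It remains to prove that $M_r$ is a brick.

For any $t\in k$, the substitution $x=t$ gives a nonzero homomorphism
$\ev_t:M_r\to B_t$.
We fix pairwise different elements $t_1,\ldots,t_r\in T$.
By Lagrange interpolation, the homomorphism
$(\ev_{t_1},\ldots,\ev_{t_r})$ is surjective and its kernel is
$U\otimes(x-t_1)\cdots(x-t_r)$.
Thus there is an exact sequence
$$
0\to U\to M_r\to B_{t_1}\oplus\cdots\oplus B_{t_r}\to 0.
$$
Applying $\Hom_A(-,B_t)$ and Proposition~\ref{line} we get
$$
[M_r,B_t]\leq[U,B_t]+\sum_{j=1}^r[B_{t_j},B_t]=1
$$
for all $t$ in a cofinite subset $T'$ of $T$.
Hence $\ev_t$ spans $\Hom_A(M_r,B_t)$ for any $t\in T'$.

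Let $h$ be an endomorphism of $M_r$.
For each $t\in T'$ there is a scalar $c(t)$ such that
$\ev_t\circ h=c(t)\cdot\ev_t$.
Since $\ev_t\neq 0$, the scalar $c(t)$ is an eigenvalue of $h$.
Consequently some value $c$ is taken for infinitely many $t\in T'$.
Then every element in the image of $h-c\cdot 1_{M_r}$ is a polynomial
with coefficients in $U\oplus V$ which has infinitely many zeros.
Therefore $h=c\cdot 1_{M_r}$, and $M_r$ is a brick.
\qed
\bigskip

\noindent
\textit{Proof of Corollary~\ref{criterion}.}
By \cite{DIJ}, an algebra is $\tau$-tilting finite if and only if it
has finitely many bricks.
In this case any sufficiently large $m$ has the required property.
Conversely, if such an $m$ exists, then all bricks have length at most
$m$, by Theorem~\ref{main}.
Then Theorem~\ref{family} shows that there are only finitely many
bricks of each length.
Hence the number of bricks is finite.
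\qed

\section{Algebras with two simple modules}
\label{ranktwo}

Let $A$ be an algebra with two simple modules.
We identify the Grothendieck group of projective modules with $\BZ^2$,
using the indecomposable projective modules as a basis.
It is paired with dimension vectors by the standard scalar product.
The $g$-fan of $A$ is the fan in $\BR^2$ whose maximal cones are
spanned by the classes of the indecomposable summands of the basic
two-term silting complexes.

We call a finite complete fan in $\BR^2$ \emph{sign-coherent} if each
of its maximal cones is spanned by a basis of $\BZ^2$, and the
quadrants $\BR_{\geq 0}^2$ and $\BR_{\leq 0}^2$ are among these cones.
We shall need two known results.
The first one is contained in the main theorem of \cite{AHIKM}.

\begin{thm} \label{realization}
Every finite complete sign-coherent fan in $\BR^2$ is the $g$-fan of an
algebra with two simple modules.
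\end{thm}

The second one is the rank two case of the labelling of walls by
bricks.
If the $g$-fan is finite, then every brick occurs as a label
(see \cite{DIJ} and \cite{Asa}).
The dimension vectors of the labels are, up to sign, the $c$-vectors,
that is, the members of the bases dual to the bases spanning the
maximal cones (see \cite{Tre}).

\begin{thm} \label{labels}
Let $A$ be an algebra with two simple modules and finite $g$-fan.
Then there is a surjective map $\rho\mapsto B(\rho)$ from the set of
rays of the $g$-fan to the set of bricks, such that the dimension
vector of $B(\rho)$ is a primitive vector orthogonal to $\rho$.
\end{thm}

Thus the four coordinate rays give the two simple modules.
A ray with primitive generator $(a,-b)$, where $a,b>0$, gives a brick
of dimension vector $(b,a)$ and of length $a+b$.
Different rays of this form give nonisomorphic bricks.
\bigskip

\noindent
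\textit{Proof of Theorem~\ref{sharp}.}
We start with the fan whose maximal cones are the four quadrants.
Suppose that a maximal cone inside the quadrant
$\BR_{\geq 0}\times\BR_{\leq 0}$ is spanned by a basis $v$, $w$ of
$\BZ^2$.
Then inserting the ray through $v+w$ gives again a sign-coherent fan.
By Theorem~\ref{realization}, every fan obtained by finitely many such
insertions is the $g$-fan of an algebra with two simple modules.

\textit{(1)}.
We insert successively the rays through
$$
(1,-j)=(1,-(j-1))+(0,-1),\qquad j=1,\ldots,m-1,
$$
and then the ray through
$$
(2,-(2m-3))=(1,-(m-2))+(1,-(m-1)).
$$
By Theorem~\ref{labels}, the nonsimple bricks over a corresponding
algebra have exactly the lengths $2,3,\ldots,m$ and $2m-1$.

\textit{(2)}.
Let $v_1=(1,0)$, $v_2=(0,-1)$ and $v_j=v_{j-2}+v_{j-1}$ for $j\geq 3$.
We insert successively the rays through $v_3,\ldots,v_r$.
This is possible, because after the insertion of $v_j$ the vectors
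$v_{j-1}$ and $v_j$ span a maximal cone.
If $v_j=(a_j,-b_j)$, then $a_j+b_j=F_j$.
By Theorem~\ref{labels}, a corresponding algebra has exactly $r$
bricks, and their lengths are $F_1,\ldots,F_r$.
\qed

\end{document}
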